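\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\M}{\operatorname{M}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{Kasteleyn cokernels of generalized Douglas regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lai extended the Aztec diamond theorem to regions of the square lattice with arbitrarily spaced diagonals drawn in. His power of $2$ is the order of an abelian group, the Kasteleyn cokernel, which Kuperberg computed for the Aztec diamond. We determine this group for every generalized Douglas region, with no hypothesis on the position of its vertices. The invariant factors are given by binomial determinants. They have closed forms when the distances between the drawn-in diagonals all have the same parity. In general we estimate their exponents with an error of optimal order, and show that they encode the ranks of arbitrary binary matrices. With a variable tile weight, we obtain a closed form for every region over every field.
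\end{abstract}
\maketitle

\section{Introduction}

Cut the plane along the lines of the square lattice and along some of its southwest-to-northeast diagonals. We call the resulting squares and triangles \textit{cells}. Two cells with a common edge form a \textit{tile}, and $\M(\cD)$ denotes the number of ways to partition a finite union of cells $\cD$ into tiles. Elkies, Kuperberg, Larsen and Propp \cite{EKLP} proved that the Aztec diamond of order $n$ has $2^{n(n+1)/2}$ tilings. Douglas \cite{Doug} found $2^{2n(n+1)}$ tilings for a region $D(n)$ in which every second diagonal is drawn in. Lai \cite{Lai1,Lai2} placed both results in the following family.

Label the lattice diagonals $\ell_s$ from top to bottom. Given positive integers $a,d_1,\dots,d_k$, put $N=d_1+\dots+d_k$ and draw in $\ell_s$ for $s=d_1+\dots+d_i$, $1\le i<k$. Color the cells black and white, so that neighbors differ and the squares along $\ell_0$ are white. From a lattice point $A\in\ell_0$, walk east and south with black on the right until reaching a point $B\in\ell_N$. Let $D\in\ell_0$ lie at distance $a\sqrt2$ southwest of $A$, and reflect the walk in the perpendicular bisector of $AD$. The \textit{generalized Douglas region} $D_a(d_1,\dots,d_k)$ consists of the unit squares along $\ell_0,\dots,\ell_N$ between the two walks. As in \cite{Lai1}, it is part of the definition that the walks are disjoint and that the squares along $\ell_N$ are white.

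\begin{theorem}[Lai \cite{Lai1}]\label{lai}
If $B$ and $D$ are at the same height, then
\[\M(D_a(d_1,\dots,d_k))=2^{\mathcal C-w(w+1)/2}.\]
Here $w$ is the number of squares along $\ell_N$, and $\mathcal C$ counts the black squares and the black triangles pointing away from $\ell_N$.
\end{theorem}

Weighted versions of this count follow from the product formula for rail yard graphs of Boutillier, Bouttier, Chapuy, Corteel and Ramassamy \cite{RYG}. All these formulas evaluate a determinant. Give signs to the tiles so that the $2m$ tiles around any interior lattice point have sign product $(-1)^{m+1}$. The signed adjacency matrix $K(\cD)$, with white cells as rows and black cells as columns, is the \textit{Kasteleyn matrix}. When it is square, $\M(\cD)=|\det K(\cD)|$ \cite{Kas,Per}. Its cokernel does not depend on the signs chosen \cite{Kup}, and has order $\M(\cD)$ if $\cD$ has a tiling. Finding the cokernel, or equivalently the Smith normal form, therefore refines the enumeration. It also makes sense for regions without tilings, which are the ``impossible enumerations'' of \cite{Kup}.

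\begin{theorem}[Kuperberg {\cite[Theorem 16]{Kup}}]\label{kup}
The Kasteleyn cokernel of the Aztec diamond of order $n$ is $\Z/2\oplus\Z/4\oplus\dots\oplus\Z/2^n$.
\end{theorem}

We extend Theorems \ref{lai} and \ref{kup} simultaneously. Choose coordinates with $A=(0,r)$ and $B=(c,0)$. The walk from $A$ to $B$ and the two axes enclose a Young diagram $\lambda$ with $r$ rows and $c$ columns, the \textit{shape} of the region. We name its \textit{boxes} by their southwestern corners, so that $\lambda\subset\Z_{\ge0}^2$. The \textit{defect} $\delta=r-a$ is the height of $D$ above $B$; Theorem \ref{lai} concerns the case $\delta=0$.

Let $v_2$ be the $2$-adic valuation, with $v_2(0)=\infty$. Put $\sigma_0=0$, and for $1\le h\le c$ put
\begin{equation}\label{sigma}
\sigma_h(\lambda)=\max\left\{\sum_{l=0}^{h-1}(i_l+j_l+1)-\binom h2-v_2\left(\det_{0\le l,m<h}\binom{i_l+j_l-m}{i_l-m}\right)\right\},
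\end{equation}
the maximum being over all $h$-tuples of boxes $(i_l,j_l)\in\lambda$. A binomial coefficient with negative lower entry is zero. Let $e_j=\sigma_{j+1}-\sigma_j$ for $0\le j<c$, and $e_j=0$ for $j\ge c$.

\begin{theorem}\label{main}
Let $\cD$ be any generalized Douglas region, with shape $\lambda$ and defect $\delta$. Then $e=(e_0,e_1,\dots)$ is a partition of $|\lambda|$, and
\begin{equation}\label{maineq}
\coker K(\cD)\cong\Z^{\max(0,-\delta)}\oplus\bigoplus_{j\ge\max(0,\delta)}\Z/2^{e_j}.
\end{equation}
For $\delta=0$ this is the additive group of the ring
\[\Z[z]\big/\big((z+1)^i(z-1)^j:\ (i,j)\in\Z_{\ge0}^2\setminus\lambda\big).\]
\end{theorem}

When $\delta=0$ we have $|\lambda|=\mathcal C-w(w+1)/2$ (see Section \ref{structure}), so taking orders gives Theorem \ref{lai}.

Our next results describe the invariant factors without determinants. For a finite set $S\subset\Z_{\ge0}$, let $O_0(S)=\{0,\dots,|S|-1\}$. For a prime $p$, define $O_p(S)$ by recursion on digits. If $S\subseteq\{0\}$, then $O_p(S)=S$. Otherwise $pm+i\in O_p(S)$, where $0\le i<p$, exactly when $m\in O_p(\{s:ps+\rho\in S\})$ for more than $i$ residues $\rho\in\{0,\dots,p-1\}$. Set
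\[
S_n=\{0\le s\le n:(n-s,s)\notin\lambda\},\qquad
e^{(p)}_j=\min\{m\ge0:\ m\in O_p(S_{j+m})\}.
\]
We will see that $e^{(0)}_j$ is the number of antidiagonals containing more than $j$ boxes of $\lambda$.

Define $K_t(\cD)$ by giving weight $t-1$ to each tile whose cells share a vertical edge and whose black cell is on the left. Thus $K_2(\cD)=K(\cD)$.

\begin{theorem}\label{field}
For every generalized Douglas region and every field $\F$ of characteristic $p\ge0$, the cokernel of $K_t(\cD)$ over $\F[t]$ is
\[\F[t]^{\max(0,-\delta)}\oplus\bigoplus_{j\ge\max(0,\delta)}\F[t]\big/\big(t^{e_j^{(p)}}\big).\]
\end{theorem}

To compare this with the answer over $\Z$, we use the integer
\[
V(S)=\det\left(\binom sm\right)_{s\in S,\ 0\le m<|S|}
=\frac{\prod_{s<s'\text{ in }S}(s'-s)}{\prod_{m<|S|}m!},
\]
which equals $1$ if $S$ is an interval or is empty.

\begin{theorem}\label{closed}
The following hold for every generalized Douglas region.
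\begin{enumerate}
\item[(a)] $e^{(2)}\le e\le e^{(0)}$ in the dominance order.
\item[(b)] $e=e^{(0)}$ if and only if $V(S_n)$ is odd for all $n$. This is the case if $d_2,\dots,d_{k-1}$ are all odd. Then $\lambda$ has distinct row lengths or distinct column lengths, and $e$ lists these lengths.
\item[(c)] If $d_2,\dots,d_{k-1}$ are all even, then $e=e^{(2)}$.
\item[(d)] $|e_j-e^{(0)}_j|<3\sqrt N$ for all $j$.
\end{enumerate}
The order of the bound in \textup{(d)} is optimal: there are regions with $\delta=0$ and arbitrarily large $N$ for which $e_j-e_j^{(0)}>\sqrt N/100$ for some $j$.
\end{theorem}

For $k=1$ the shape is a staircase, and (b) gives Theorem \ref{kup}. Douglas' region $D(n)$ has rows $2n,2n,\dots,4,4,2,2$, and by (c) its cokernel is $\bigoplus_{i=1}^n(\Z/4^i)^2$. The example $D_7(4,2,5,4)$ of \cite{Lai1} has rows $8,7,5,4,2,2,1$. All its sets $S_n$ are intervals, and $e=(8,7,5,4,3,2)$. Both inequalities in (a) can be strict: for $D_4(1,1,2,1,1,1)$ the three partitions are $(4,4,4)$, $(5,4,3)$ and $(6,4,2)$.

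One might hope to remove the determinants from \eqref{sigma} altogether. Our last theorem shows that any exact rule for all regions contains a rule for the rank of an arbitrary matrix modulo $2$.

\begin{theorem}\label{universal}
Let $\mathsf B$ be a matrix over $\F_2$ with column set $E$. There are a Young diagram $\lambda$, an integer $h$, and distinct boxes $\kappa_g\notin\lambda$, $g\in E$, with the following property. For each $U\subseteq E$, the set $\lambda_U=\lambda\cup\{\kappa_g:g\in U\}$ is a Young diagram, and
\[\sigma_h(\lambda_U)=\sigma_h(\lambda)+\rank\mathsf B_U,\]
where $\mathsf B_U$ consists of the columns in $U$. The regions $\cD_U$ of shape $\lambda_U$ and defect $h$ satisfy
\[|\coker K(\cD_U)|=|\coker K(\cD_\emptyset)|\cdot|\ker\mathsf B_U|.\]
\end{theorem}

Our method is to turn the Kasteleyn equations into divisibility conditions on a single polynomial. This reduces Theorem \ref{field} to finding the Jordan type of $x-y$ on a monomial quotient of $\F[x,y]$. In characteristic zero that type is known from the strong Lefschetz property \cite[Proposition 4.4]{HMNW}. Cook \cite{Cook} used binomial determinants to study when this property persists in characteristic $p$. For rectangles one recovers the classical problem of decomposing a tensor product of Jordan blocks (see \cite{GPX}). Our proofs use neither these results nor Theorems \ref{lai} and \ref{kup}.

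\section{Structure of the regions and their Kasteleyn matrices}\label{structure}

Let $A=P_0,P_1,\dots,P_N=B$ be the points of the walk, so that $P_s\in\ell_s$ and $N=r+c$. In the strip between $\ell_{s-1}$ and $\ell_s$, the cells along the upper side have one color and those along the lower side have the other. The $s$-th step goes east if the upper cells are white, and south if they are black. We speak accordingly of \textit{east strips} and \textit{south strips}. The first step goes east and the last goes south. The walk continues straight across each drawn-in diagonal and turns at every other diagonal.

Let $L_s$ be the number of unit squares of the region along $\ell_s$. We have $L_0=a$, and $L_s$ increases by $1$ at an east step and decreases by $1$ at a south step. Hence
\begin{equation}\label{length}
L_s=i+j-\delta\qquad\text{if }P_s=(i,j).
\end{equation}
The two walks are disjoint exactly when all $L_s$ are positive. So every nonempty Young diagram $\lambda$ occurs as a shape, with every defect
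\begin{equation}\label{range}
\delta<\min\{i+j:(i,j)\in\Z_{\ge0}^2\setminus\lambda\}.
\end{equation}
Indeed, one draws in the diagonals at which the border of $\lambda$ does not turn.

Suppose for a moment that $\delta=0$, so that $w=c$. The cells counted by $\mathcal C$ are the lower cells of the east strips. By \eqref{length}, their number in the $i$-th east strip is $i$ plus the length of the $i$-th column of $\lambda$. Summing over $i$ gives $\mathcal C=w(w+1)/2+|\lambda|$.

We now fix the signs. A tile is negative if the common edge of its cells is not vertical and the black cell lies above this edge. At an interior lattice point of $\ell_s$, each adjacent south strip contributes one negative tile. The diagonal $\ell_s$ contributes two more if it lies between two east strips, and there are no others. Thus a point surrounded by four tiles sees one negative sign, and a point surrounded by six sees two, as required.

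We also allow weights $\alpha_1,\dots,\alpha_c,\beta_1,\dots,\beta_r$ in a commutative ring $R$. In the $i$-th east strip from the top, tiles with a horizontal common edge get weight $\alpha_i$. In the $j$-th south strip from the bottom, tiles with a vertical common edge get weight $\beta_j$. All other tiles have weight $1$. Let $K$ be the resulting matrix, and put
\[g_{(i,j)}=\prod_{m=1}^i(z+\alpha_m)\prod_{m=1}^j(z-\beta_m).\]
We write $R[z]_{<h}$ for the polynomials of degree less than $h$.

\begin{proposition}\label{ring}
Let $J=(g_{P_0},\dots,g_{P_N})\subseteq R[z]$. As $R$-modules,
\[
\coker K\cong
\begin{cases}
R[z]/(J+R[z]_{<\delta})&\text{if }\delta\ge0,\\
R[z]/J\oplus R^{-\delta}&\text{if }\delta<0.
\end{cases}
\]
\end{proposition}

\begin{proof}
By Yoneda's lemma, it suffices to identify the homomorphisms from the two sides to an arbitrary $R$-module $Q$, naturally in $Q$. An element of $\Hom(\coker K,Q)$ is a $Q$-valued function $\psi$ on the white cells whose signed weighted sum around each black cell is zero.

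Number the unit squares along $\ell_s$ by $0,\dots,L_s-1$ from the southwest. If $\ell_s$ carries white cells, record the values of $\psi$ on them as the coefficients of a polynomial $F_s\in Q[z]_{<L_s}$. Within a strip, white cell $m$ is adjacent to black cells $m$ and $m+1$. The corresponding entries of $K$ are $\alpha_i,1$ in an east strip, and $\beta_j,-1$ in a south strip. The equations at the black cells along $\ell_s$ are therefore
\[
(z+\alpha_i)F_{s-1}=F_s,\qquad F_s=(z-\beta_j)F_{s+1},\qquad
(z+\alpha_i)F_{s-1}=(z-\beta_j)F_{s+1},
\]
according as the steps at $P_s$ are east--east, south--south, or east--south. In the last case $\ell_s$ has no white cells, and we define $F_s$ to be the common value. In the south--east case $\ell_s$ has no black cells.

Thus an east step multiplies the polynomial by $z+\alpha_i$, and a south step divides it by $z-\beta_j$. Monic polynomials act invertibly on the Laurent series module $Q((z^{-1}))$, so with $F=F_0$ and $g=g_{P_0}$ we get $F_s=Fg_{P_s}/g$. The bound $\deg F_s<L_s$ follows from $\deg F<a$. Therefore
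\[\Hom(\coker K,Q)\cong\{F\in Q[z]_{<a}:\ Fg_{P_s}/g\text{ is a polynomial for all }s\}.\]

For $f\in R[z]$, let $\phi_F(f)$ be the coefficient of $z^{-1}$ in $Ff/g$. The condition above says that $\phi_F(z^mg_{P_s})=0$ for all $m\ge0$ and all $s$, that is, $\phi_F(J)=0$. If $\deg F<r$ and $m<r$, then $\phi_F(z^m)$ is the coefficient of $z^{r-1-m}$ in $F$ plus a combination of the higher coefficients. Hence $F\mapsto\phi_F$ is an isomorphism from $Q[z]_{<r}$ to $\Hom(R[z]/(g),Q)$.

If $\delta\ge0$, the same triangularity shows that $\deg F<a=r-\delta$ exactly when $\phi_F$ vanishes on $R[z]_{<\delta}$. If $\delta<0$, write $F=F'+gF''$ with $\deg F'<r$. Then $\phi_F=\phi_{F'}$, and $F''\in Q[z]_{<-\delta}$ is arbitrary. This proves both cases.
\end{proof}

\section{Polynomials with prescribed support}

A polynomial is \textit{supported on} $S$ if it has the form $\sum_{s\in S}\gamma_su^s$. Its \textit{order} is its order of vanishing at $u=1$. Note that the coefficient of $(u-1)^m$ in it is $\sum_s\gamma_s\binom sm$. The recursion in the first lemma is of the same kind as the lex game for standard monomials \cite{FRR}.

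\begin{lemma}\label{orders}
Over a field of characteristic $p\ge0$, the set of orders of the nonzero polynomials supported on $S$ is $O_p(S)$. It equals $O_0(S)$ if and only if $V(S)$ is nonzero in the field.
\end{lemma}

\begin{proof}
A space of polynomials of dimension $|S|$ has exactly $|S|$ orders. They are $0,\dots,|S|-1$ precisely when no nonzero member is divisible by $(u-1)^{|S|}$, that is, when $V(S)\ne0$ in the field. It remains to identify the orders for $p>0$.

We use induction on $\max S$, the case $S\subseteq\{0\}$ being clear. The recursion gives $|O_p(S)|=|S|$, so it is enough to show that each $pm+i\in O_p(S)$ is an order. For $i+1$ residues $\rho$, there is a polynomial $f_\rho$ supported on $\{s:ps+\rho\in S\}$ whose expansion at $1$ begins with $(u-1)^m$. Then
\[\sum_\rho\gamma_\rho u^\rho f_\rho(u^p)\equiv(u-1)^{pm}\sum_\rho\gamma_\rho u^\rho\pmod{(u-1)^{p(m+1)}},\]
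and the left side is supported on $S$. The value of $V$ on a subset of $\{0,\dots,p-1\}$ is prime to $p$. So we can choose the $\gamma_\rho$ to make the last sum have order $i$.
\end{proof}

Let $q$ be a power of $2$. Call $S$ \textit{$q$-regular} if any two successive elements of $S$ differ by $1$ modulo $q$. We estimate Lagrange polynomials on such sets by counting congruences, as is usual for integer-valued polynomials (compare \cite{Bha}).

\begin{lemma}\label{lagrange}
Let $S\subseteq\{0,\dots,n\}$ be nonempty and $q$-regular.
\begin{enumerate}
\item[(a)] For $s\in S$, the polynomial $\pi_s(\xi)=\prod_{s'\in S\setminus\{s\}}\frac{\xi-s'}{s-s'}$ satisfies $v_2(\pi_s(\xi))\ge-n/q$ for all $\xi\in\Z$.
\item[(b)] There is an integer polynomial supported on $S$ whose expansion at $1$ begins with $\gamma(u-1)^{|S|-1}$, where $v_2(\gamma)\le n/q$.
\end{enumerate}
\end{lemma}

\begin{proof}
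(a) Let $n_m(\xi)$ count the elements of $S\setminus\{s\}$ congruent to $\xi$ modulo $2^m$. Then $v_2(\pi_s(\xi))=\sum_{m\ge1}(n_m(\xi)-n_m(s))$. If $2^m\le q$, the residue classes of $S$ modulo $2^m$ differ in size by at most one, so $n_m(\xi)\ge n_m(s)$. For $2^m>q$ we use $n_m(s)\le n/2^m$, and these bounds sum to $n/q$.

(b) Let $\gamma_s$ be the $(|S|-1)$-th finite difference of $\pi_s$, which is a constant. By (a), $v_2(\gamma_s)\ge-n/q$. For $m<|S|$, apply this difference operator to the identity $\binom\xi m=\sum_s\binom sm\pi_s(\xi)$. We find that $\sum_s\gamma_s\binom sm$ is $0$ for $m<|S|-1$ and is $1$ for $m=|S|-1$. Now multiply $\sum_s\gamma_su^s$ by the least common denominator of its coefficients.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{field}}

In this section either $R=\Z$ and $t=2$, or $R=\F[t]$. Let $v$ be the $t$-adic valuation. Take $\alpha_i=1$ and $\beta_j=t-1$, and put $x=z+1$ and $y=x-t$. The points $P_s$ are not boxes of $\lambda$, and every point of $\Z_{\ge0}^2\setminus\lambda$ lies weakly northeast of one of them. So the ideal in Proposition \ref{ring} is
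\[J=(x^iy^j:\ (i,j)\notin\lambda)\subseteq R[x].\]
It contains $x^c$ and $y^r$, and hence $t^N=(x-y)^N$. The coefficients of $x^j$ in the members of $J$ of degree at most $j$ therefore form an ideal $(t^{e_j(R)})$ of $R$. The exponents $e_j(R)$ weakly decrease and vanish for $j\ge c$.

The next lemma is a case of the structure theorems of Szekeres \cite{Sze} and Lazard \cite{Laz}. We include the short proof.

\begin{lemma}\label{basis}
There are monic polynomials $f_j\in R[x]$ of degree $j$ such that the products $t^{e_j(R)}f_j$, $j\ge0$, form an $R$-basis of $J$. Consequently
\[R[x]/(J+R[x]_{<h})\cong\bigoplus_{j\ge h}R/(t^{e_j(R)})\qquad(h\ge0).\]
\end{lemma}

\begin{proof}
Write $\tau_j=t^{e_j(R)}$, and choose $G_j\in J$ with leading term $\tau_jx^j$. Cancelling leading terms shows that the $G_j$ form a basis of $J$. We prove by induction that $\tau_j$ divides $G_j$, starting from $G_0=\tau_0$. The polynomial $(\tau_j/\tau_{j+1})G_{j+1}-xG_j$ lies in $J$ and has degree at most $j$. It is thus a combination of $G_0,\dots,G_j$, all of which are divisible by $\tau_j$. It follows that $\tau_{j+1}$ divides $G_{j+1}$. Take $f_j=G_j/\tau_j$. The last statement holds because $f_0,\dots,f_{h-1}$ is a basis of $R[x]_{<h}$.
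\end{proof}

For $1\le h\le c$, let $\Lambda_h(\lambda)$ be the $R$-module spanned by the vectors
\[\mathbf u(i,j)=\left(t^{m-i-j-1}\binom{i+j-m}{i-m}\right)_{0\le m<h},\qquad(i,j)\in\lambda.\]

\begin{proposition}\label{minors}
We have $\sum_je_j(R)=|\lambda|$. For $1\le h\le c$, the sum $e_0(R)+\dots+e_{h-1}(R)$ is the length of $\Lambda_h(\lambda)/R^h$. It equals the right side of \eqref{sigma} with $v$ in place of $v_2$, the determinant being evaluated in $R$.
\end{proposition}

\begin{proof}
The algebra $\mathcal A=R[X,Y]/(X^iY^j:(i,j)\notin\lambda)$ is free over $R$, with a basis of monomials indexed by the boxes. Let $T$ be multiplication by $t-X+Y$, so that $R[x]/J=\mathcal A/T\mathcal A$. Since $X-Y$ is nilpotent, $\det T=t^{|\lambda|}$. With Lemma \ref{basis}, this gives the first claim.

Over the fraction field, $T^{-1}=\sum_{n\ge0}t^{-n-1}(X-Y)^n$. A polynomial $f$ lies in $J$ if and only if $T^{-1}f(X)\in\mathcal A$. Extracting the coefficient of $X^iY^j$, we get
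\begin{equation}\label{member}
\sum_m\varphi_mx^m\in J\iff\sum_m\varphi_m\,t^{m-i-j-1}\binom{i+j-m}{i-m}\in R\ \text{ for all }(i,j)\in\lambda.
\end{equation}
The module $\Lambda_h(\lambda)$ contains $R^h$, because $t\mathbf u(0,0)$ and $t\mathbf u(i,0)-\mathbf u(i-1,0)$, $0<i<h$, are the unit vectors. By \eqref{member}, its dual lattice is $J\cap R[x]_{<h}$. Hence $\Lambda_h(\lambda)/R^h$ has the same length as $R[x]_{<h}/(J\cap R[x]_{<h})$, namely $\sum_{j<h}e_j(R)$.

This length is also minus the least valuation of a determinant formed by $h$ of the vectors $\mathbf u(i,j)$. Taking the powers of $t$ out of the rows and columns gives \eqref{sigma}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Proposition \ref{minors} shows that $e_j=e_j(\Z)$, and that these numbers form a partition of $|\lambda|$. Now apply Proposition \ref{ring} and Lemma \ref{basis}.
\end{proof}

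The remaining proofs use the following elements of $J$. If $f(u)=\sum_m\gamma_m(u-1)^m$ is supported on $S_n$, then, since $y/x-1=-t/x$,
\begin{equation}\label{homog}
x^nf(y/x)=\sum_m\gamma_m(-t)^mx^{n-m}\in J.
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{field}}]
Here $R[x]=\F[x,y]$, and $J$ is homogeneous for the total degree. Its forms of degree $n$ are exactly the elements \eqref{homog} with $f\in\F[u]$. We have $m\ge e_j(R)$ if and only if $J$ contains $t^mx^j$ plus terms of lower degree in $x$. Such an element may be replaced by its homogeneous part of degree $j+m$. So Lemma \ref{orders} gives
\begin{equation}\label{iff}
m\ge e_j(R)\iff m\in O_p(S_{j+m}).
\end{equation}
Thus $e_j(R)=e_j^{(p)}$, and we conclude by Proposition \ref{ring} and Lemma \ref{basis}.
\end{proof}

Let $H_n=n+1-|S_n|$ be the number of boxes on the $n$-th antidiagonal. For $p=0$, \eqref{iff} says that $H_{j+m}>j$ exactly when $m<e_j^{(0)}$. Since $H_n\le j$ for $n<j$, we obtain the formula announced in the introduction:
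\begin{equation}\label{conj}
e^{(0)}_j=\#\{n:H_n>j\}.
\end{equation}

\section{Proof of Theorem \ref{closed}}

From now on, $J$ and $f_j$ refer to the case $R=\Z$, $t=2$.

\begin{proof}[\textbf{Proof of parts (a) and (b)}]
The valuation of a nonzero integer is $0$ in $\mathbb Q[t]$. In $\F_2[t]$ it is $0$ if the integer is odd and $\infty$ otherwise. Its $2$-adic valuation lies between these two values, so Proposition \ref{minors} gives (a).

Suppose that $e=e^{(0)}$. Then a tuple attaining the maximum in \eqref{sigma} has odd determinant, for otherwise it would give a larger value over $\mathbb Q[t]$. It therefore gives the same value over $\F_2[t]$, and $e^{(2)}=e^{(0)}$. Conversely, $e^{(2)}=e^{(0)}$ implies $e=e^{(0)}$ by (a). By \eqref{iff}, we have $e^{(2)}=e^{(0)}$ if and only if $O_2(S_n)=O_0(S_n)$ for all $n$. By Lemma \ref{orders}, this means that all $V(S_n)$ are odd.

If $d_2,\dots,d_{k-1}$ are odd, the walk crosses all drawn-in diagonals in the same direction. Transposing $\lambda$ changes neither the group $\Z[x]/J$ nor the numbers $H_n$ and $V(S_n)$, so we may assume that this direction is east. Then no two south steps are adjacent, and the rows have distinct lengths. Hence $(i,j)\in\lambda$ with $j\ge1$ implies $(i+1,j-1)\in\lambda$, and $S_n$ is the interval $\{H_n,\dots,n\}$. By \eqref{conj}, $e_j=e_j^{(0)}$ is the length of row $j$.
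\end{proof}

\begin{proof}[\textbf{Proof of part (c)}]
The indices of the drawn-in diagonals lie in one parity class, so the walk turns at every interior index of the other class. The coordinate sum of $P_s$ is therefore constant on the first class, say equal to $n+1$, and lies between $n$ and $n+2$ for all $s$. It follows that $\lambda$ contains all $(i,j)$ with $i+j<n$, and none with $i+j>n$. In particular, $J\supseteq(x,y)^{n+1}=(x,2)^{n+1}$.

Fix $j$ and let $m=e_j^{(2)}$. Since $S_{j+m}\neq\emptyset$, we have $j+m\ge n$. By Lemma \ref{orders}, there is an integer polynomial $\sum_l\gamma_l(u-1)^l$ supported on $S_{j+m}$, with $\gamma_l$ even for $l<m$ and $\gamma_m$ odd. In the corresponding element \eqref{homog}, the terms with $l<m$ belong to $(x,2)^{n+1}$. Removing them leaves an element of $J$ with leading term $\gamma_m(-2)^mx^j$. Thus $e_j\le e_j^{(2)}$ for all $j$. Both sequences sum to $|\lambda|$, so they are equal.
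\end{proof}

\begin{proof}[\textbf{Proof of part (d)}]
We may assume that $j<c$. Put $\nu=e_j^{(0)}$. Since $H_{N-1}=0$, we have $j+\nu\le N-1$. We show that
\begin{equation}\label{qbound}
|e_j-\nu|<q+N/q
\end{equation}
for every power $q$ of $2$. Choosing $q$ between $\sqrt{N/2}$ and $\sqrt{2N}$ then proves (d). Both directions use the inclusion
\begin{equation}\label{shadow}
S_n+\{0,\dots,q-1\}\subseteq S_{n+q-1},
\end{equation}
which holds because $\lambda$ is a Young diagram.

\medskip
\textit{Upper bound.} Let $n=j+\nu$. Since $\nu\in O_0(S_n)$, we can choose $s_0<\dots<s_\nu$ in $S_n$. Let $S$ consist of the $q-1$ integers $s_0,\dots,s_0+q-2$ and the integers
\[s_0+q-1+l+q\left\lfloor\frac{s_l-s_0-l}{q}\right\rfloor,\qquad0\le l\le\nu.\]
The displayed integer lies between $s_l$ and $s_l+q-1$, and the floors weakly increase with $l$. So $S$ is a $q$-regular subset of $S_{n+q-1}$ with $\nu+q$ elements. By Lemma \ref{lagrange}(b) and \eqref{homog}, $J$ has an element with leading term $\gamma(-2)^{\nu+q-1}x^j$, where $v_2(\gamma)\le(n+q-1)/q$. Hence $e_j<\nu+q+N/q$.

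\medskip
\textit{Lower bound.} We may assume that $\nu\ge q$. Now let $n=j+\nu-q$. The minimality of $\nu$ gives $|S_{n+q-1}|\le\nu-1$. If $S_n$ is nonempty, let $b_1,b_2,\dots$ be the numbers of integers missing between its successive elements. By \eqref{shadow},
\[|S_n|+q-1+\sum_l\min(b_l,q-1)\le\nu-1.\]
Fill in the first $b_l\bmod q$ integers of each gap. This gives a $q$-regular set $S$ with $S_n\subseteq S\subseteq\{0,\dots,n\}$ and $|S|\le\nu-q=n-j$. If $S_n$ is empty, take $S=\emptyset$.

Write $f_j=\sum_{m\le j}\varphi_mx^m$, and consider
\[\theta(u)=\sum_{m\le j}\varphi_m2^{m-j}(1-u)^{n-m}=\sum_{s=0}^n\theta_su^s.\]
For $s\notin S$, the point $(n-s,s)$ is a box. Applying \eqref{member} to $2^{e_j}f_j$ at this box gives $v_2(\theta_s)\ge n-j+1-e_j$.

The order of $\theta$ is $n-j\ge|S|$, so $\sum_s\theta_s\pi(s)=0$ for all polynomials $\pi$ of degree less than $|S|$. In particular, $\theta_s=-\sum_{s'\notin S}\theta_{s'}\pi_s(s')$ for $s\in S$. By Lemma \ref{lagrange}(a), every coefficient of $\theta$ has valuation at least $n-j+1-e_j-n/q$. On the other hand, $f_j$ is monic, so $\sum_s\theta_s\binom s{n-j}=\pm1$. Therefore
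\[e_j\ge n-j+1-n/q>\nu-q-N/q,\]
which completes the proof of \eqref{qbound}.
\end{proof}

\begin{proof}[\textbf{Proof of optimality}]
Let $q\ge2$ be a power of $2$, and put $b=q/2$. Consider the walk formed by repeating $16q$ times the pattern of $q$ east steps followed by $q$ south steps. Take $\delta=0$, as \eqref{range} permits. Then $r=c=16q^2$, $N=32q^2$, and $J=(x^q,y^q)^{16q}$. We have $H_n=n+1$ for $n<c$, and $H_{c+s}=\max(0,c-16q(s+1))$ for $s\ge0$. By \eqref{conj},
\begin{equation}\label{small}
e^{(0)}_{c-i}\le i+q/16\qquad(0\le i<q^2).
\end{equation}

Put $\omega=2/x$ and $\eta=(y/x)^q-1=(1-\omega)^q-1$. The set $x^{-c}J$ is contained in the additive subgroup of $\Z[\omega,\omega^{-1}]$ generated by the elements $(2/\omega)^l\eta^m$ with $l,m\ge0$. Let $\Gamma$ be the image of this subgroup after reducing modulo $2^b$ and discarding all powers $\omega^i$ with $i\ge q^2$.

The generators with $l\ge b$ vanish in $\Gamma$. Since $\eta\equiv\omega^q\pmod2$, the power $\eta^m$ is divisible by $\omega^{q(m-b+1)}$ modulo $2^b$ when $m\ge b$. So the generators with $m\ge q+b$ also vanish. At most $b(q+b)$ generators remain, whence
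\[\log_2|\Gamma|\le b^2(q+b)=3q^3/8.\]

For $0\le i<q^2$, the element $x^{-c}2^{e_{c-i}}f_{c-i}$ has lowest term $2^{e_{c-i}-i}\omega^i$. Filtering $\Gamma$ by the lowest power of $\omega$ gives
\[\log_2|\Gamma|\ge\sum_{i<q^2}\big(b-(e_{c-i}-i)\big).\]
Together the two bounds yield $\sum_{i<q^2}(e_{c-i}-i)\ge q^3/8$. So $e_{c-i}\ge i+q/8$ for some $i<q^2$. By \eqref{small}, $e_{c-i}-e^{(0)}_{c-i}\ge q/16>\sqrt N/100$.
\end{proof}

\section{Proof of Theorem \ref{universal}}

We use Kummer's theorem: $v_2\binom{i+j}{i}$ is the number of carries in the binary addition of $i$ and $j$. In particular, this binomial coefficient is odd exactly when $i$ and $j$ have no binary digit $1$ in common.

Let $\mathsf B$ have $n$ rows, and put $h=2^n$. Write
\[\mathbf b(i,j)=\left(\binom{i+j-m}{i-m}\right)_{0\le m<h}\in\Z^h.\]
Call the $n$ positions $m=h-1-2^l$, $0\le l<n$, \textit{special}.

\begin{lemma}\label{seeds}
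Modulo $2$, the vectors $\mathbf b(i,j)$ with $h-1\le i<2h$ and $0\le j<h$ include all unit vectors. They also include a vector with any prescribed entries in the special positions.
\end{lemma}

\begin{proof}
For $0\le m,m_0<h$, the number $h+m_0-m$ shares no binary digit $1$ with $h-1$ exactly when $m=m_0$. So $\mathbf b(h+m_0,h-1)$ reduces to the $m_0$-th unit vector. The $l$-th special entry of $\mathbf b(h-1,j)$ is $\binom{2^l+j}{2^l}$, which is odd exactly when the $l$-th binary digit of $j$ is $0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{universal}}]
Using Lemma \ref{seeds}, choose a list of $G=h+|E|$ pairs $(i_g,j_g)$. There is one pair for each unit vector, and one for each column of $\mathsf B$, which it reproduces in the special positions. We will add high binary digits to make the pairs incomparable and to make their vectors equally divisible by $2$.

Put $\rho_g=i_g+j_g+G$ and $P=2^{3h+G}$. There are $2^{\rho_g-1}\ge G$ integers $0<z<P$ with $v_2(z)=3h+G-\rho_g$. So we can choose one such integer $z_g$ for each $g$, all distinct. By Kummer's theorem, $v_2\binom P{z_g}=\rho_g$. Define
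\[\kappa_g=\big(4P(P-z_g)+P+i_g,\ \ 4Pz_g+2P+j_g\big),\qquad W=4P^2+3P-G.\]
The coordinate sum of $\kappa_g$ is $W+\rho_g$. Since the $z_g$ are distinct, these points are pairwise incomparable in the coordinatewise order. Let $\lambda^0$ be the set of points of $\Z_{\ge0}^2$ that are strictly smaller than some $\kappa_g$ in this order. It is a Young diagram containing no $\kappa_g$, and it remains a Young diagram when any of the $\kappa_g$ are added.

Put $\mathbf w(i,j)=2^{W-i-j}\mathbf b(i,j)$. We claim that these vectors are integral on $\lambda^0$ and at each $\kappa_g$, and that modulo $2$
\begin{equation}\label{claim}
\mathbf w(i,j)\equiv0\quad\text{for }(i,j)\in\lambda^0,\qquad
\mathbf w(\kappa_g)\equiv\mathbf b(i_g,j_g).
\end{equation}
Let $(i,j)\le\kappa_g$. The claim is clear if $i+j<W$. Otherwise each coordinate is within $\rho_g$ of that of $\kappa_g$, and for $0\le m<h$ we can write
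\[i-m=4P(P-z_g)+i',\qquad j=4Pz_g+j',\qquad i',j'\ge0,\quad i'+j'<4P.\]
Kummer's theorem gives $v_2\binom{i+j-m}{i-m}=\rho_g+v_2\binom{i'+j'}{i'}$. If $(i,j)\ne\kappa_g$, then $W-i-j+\rho_g\ge1$, so $\mathbf w(i,j)$ is even. If $(i,j)=\kappa_g$, then $i'=P+i_g-m$ and $j'=2P+j_g$. These share a binary digit $1$ exactly when $i_g-m$ and $j_g$ do. This proves \eqref{claim}.

We now take spans over the local ring $\Z_{(2)}$. The vectors $\mathbf w(\kappa_g)$ span $\Z_{(2)}^h$, since their reductions include the unit vectors. Pascal's rule gives
\[2\mathbf w(\kappa_g)=\mathbf w(\kappa_g-(1,0))+\mathbf w(\kappa_g-(0,1)).\]
Together with \eqref{claim}, this shows that the vectors $\mathbf w(i,j)$, $(i,j)\in\lambda^0$, span exactly $2\Z_{(2)}^h$.

The vectors $\mathbf w(i,j)$ differ from the $\mathbf u(i,j)$ by a fixed diagonal matrix, which preserves indices of lattices. By Proposition \ref{minors}, adding a set of boxes $\kappa_g$ to $\lambda^0$ therefore increases $\sigma_h$ by the rank modulo $2$ of the corresponding vectors $\mathbf b(i_g,j_g)$.

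Let $\lambda$ be $\lambda^0$ together with the boxes belonging to the unit vectors in the nonspecial positions. Modulo these unit vectors, the vector of $g\in E$ is the corresponding column of $\mathsf B$. Hence $\sigma_h(\lambda_U)=\sigma_h(\lambda)+\rank\mathsf B_U$.

Finally, $(h,h)\in\lambda$, so \eqref{range} allows the defect $h$. By Theorem \ref{main}, $\coker K(\cD_U)$ has order $2^{|\lambda_U|-\sigma_h(\lambda_U)}$. This is $2^{|U|-\rank\mathsf B_U}=|\ker\mathsf B_U|$ times its value for $U=\emptyset$.
\end{proof}

\section{Concluding remarks}

The case $h=1$ of \eqref{sigma} needs no determinant. For every region in Theorem \ref{lai}, the largest order of an element of the cokernel is $2^{e_0}$, where
\[e_0=\max_{(i,j)\in\lambda}\left(i+j+1-v_2\binom{i+j}{i}\right).\]

The diagrams in Theorem \ref{universal} are very large compared with the matrix $\mathsf B$, so that theorem is not a statement about computational complexity. We do not know whether diagrams of polynomial size suffice.

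\end{document}
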